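# Exact dynamics of a self-gravitating cosmic string of small thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the Einstein equations, without symmetry, in which a cosmic string with a smooth core of radius $\epsilon$ and linear mass density $\mu$ moves in vacuum. Their amplitude and their domain do not depend on $\epsilon$. The central line obeys the Nambu-Goto equations exactly, and its extrinsic curvature is of order $\epsilon^{4G\mu/(1-4G\mu)}$. This order is sharp for every core profile of non-negative density. As $\epsilon\to0$, the solutions converge to vacuum spacetimes with a totally geodesic conical worldsheet.

## I. Introduction

A cosmic string has two standard descriptions. When its gravity is neglected, it sweeps out a worldsheet of zero mean curvature, which is the content of the Nambu-Goto equations. When it is straight, its gravity is known exactly: the core is surrounded by a cone of angle $2\pi\beta$, with $\beta=1-4G\mu$ [1,2]. These descriptions are hard to combine. Line sources have no general distributional meaning in the Einstein equations [3], and a worldsheet of conical singularities must be totally geodesic [4], which excludes nearly all Nambu-Goto motions.

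Boisseau, Charmousis and Linet [5] approached the question through a core of small radius $\epsilon$. They postulated a metric with a rigid cross-section and no cross terms, and evaluated the field equations at the edge of the core to leading order in $1/\epsilon$. They found a totally geodesic limit for a generic core, and Nambu-Goto motion for cores obeying one algebraic relation. These are necessary conditions, and they provide neither a solution nor a rate of convergence.

Solutions are known in special cases. Garfinkle's travelling waves [6] are exact, but they have a null Killing vector and run in one direction only. Nakamura, Ishibashi and Ishihara [7] solved the linearised equations around a thick straight string and showed that an incident gravitational wave bends it. The power $\epsilon^{1/\beta-1}$ can already be read from these two sets of solutions, and we claim no novelty for the exponent. For zero thickness there are formal expansions near the singular surface [8,9]. To our knowledge, no nonlinear solution with a thick core bent by waves in both directions has been controlled in the thin limit.

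We construct such solutions here. The straight string has cross-section $dr^2+f(r)^2d\phi^2$, and the core is a cloud of strings. For every profile $f$ of non-negative density we prove the following.

1. There is an infinite-dimensional family of exact smooth solutions, straight in the infinite past and exactly vacuum outside the core. They exist in a tube of fixed radius, up to an amplitude independent of $\epsilon$.
2. The central worldsheet has zero mean curvature. Its extrinsic curvature is a field of the size of the amplitude, multiplied by
$$Z_*=\exp\Big(-\int_0^1\frac{1-f'}{f}\,dr\Big)\sim \text{const}\cdot\epsilon^{4G\mu/(1-4G\mu)} .\tag{1}$$
3. As $\epsilon\to0$ at fixed $\mu>0$, the metrics converge to a vacuum metric with a totally geodesic conical worldsheet.

The metric is obtained as a series of exponentials of the time, as in Lyapunov's first method, and convergence is proved by majorants. The main point is a norm which contains the factor (1) and in which the estimates do not depend on the core.

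Section II concerns the straight string and Sec. III the field equations in comoving coordinates. The series is constructed in Sec. IV and summed in Sec. V. The motion of the central line follows in Sec. VI, and the thin limit in Sec. VII.

## II. Straight strings and the screening factor

We work in a tube whose radius is the unit of length. The straight string has the metric $\eta+q_0$, where
$$\eta=-dt^2+dz^2,\qquad q_0=dr^2+f(r)^2d\phi^2,\qquad 0\le r\le1 .$$
We assume that $q_0$ is smooth on the disc, so that $f(0)=0$ and $f'(0)=1$, and that
$$f''\le0,\qquad f'=\beta\quad\text{for }\epsilon\le r\le1,\qquad 0<\beta_0\le\beta\le1 .\tag{2}$$
The source is $T_{\mu\nu}=-\sigma_0\eta_{\mu\nu}$ with $8\pi G\sigma_0=-f''/f\ge0$, and $\beta=1-4G\mu$. The number $\beta_0$ is fixed and arbitrary. **Unless stated otherwise, constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\beta_0$.**

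From (2) we have $\beta_0r\le f\le r$. The exceptional relation of [5] reads $ff'=r$ at the edge of the core. It therefore cannot hold when $\sigma_0\ge0$ and $\mu>0$.

We define
$$\kappa=\frac{1-f'}{f},\qquad Z(r)=\exp\Big(-\int_r^1\kappa\Big),\qquad Z_*=Z(0).$$
Then $0\le\kappa\le1/(\beta_0r)$, $Z\le1$ and $Z'=\kappa Z$. Outside the core $Z=[f(r)/f(1)]^{1/\beta-1}$, so $Z_*\le(\epsilon/\beta)^{1/\beta-1}$ for every profile. For a core of fixed shape, $f(r)=\epsilon h(r/\epsilon)$, we obtain
$$Z_*=\Big[\frac{\epsilon\,h(1)}{f(1)}\Big]^{1/\beta-1}\exp\Big(-\int_0^1\frac{1-h'}{h}\Big).\tag{3}$$
Since $f(1)\to\beta$ as $\epsilon\to0$, this gives (1).

## III. String of arbitrary shape and comoving coordinates

The covariant form of the above source is a cloud of strings [10]. The spacetime is foliated by timelike surfaces, the *leaves*, with induced metric $\gamma$, and $T_{\mu\nu}=-\sigma\gamma_{\mu\nu}$. Conservation forces the leaves to be extremal where $\sigma\ne0$. We also take them extremal in the vacuum, which is a choice of gauge.

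We label the leaves by the points $y^a$ of the disc and use conformal coordinates $\tau^A=(t,z)$ on each of them:
$$g=e^{2\psi}\eta_{AB}(d\tau^A+U^A)(d\tau^B+U^B)+q,\qquad q=e^{2\Phi}q_0\,e^{\nu}.\tag{4}$$
Here $U^A=U^A_a\,dy^a$, and $\nu$ is a trace-free endomorphism, symmetric for $q_0$. The unknowns $X=(\psi,\Phi,\nu,U^A)$ depend on all four coordinates.

The operators $\nabla$, $d$, div, curl and $*$ refer to $q_0$. In an orthonormal frame, $\operatorname{curl}\alpha=\nabla_1\alpha_2-\nabla_2\alpha_1$ and $*(\alpha_1,\alpha_2)=(-\alpha_2,\alpha_1)$. The capital indices of $U$ and $\partial$ are moved with $\eta$, and $\Box=\partial^A\partial_A$. The label tf denotes the trace-free part.

The vectors $e_a=\partial_a-U^A_a\partial_A$ are normal to the leaves. The second fundamental forms of the leaves and of the normal planes are
$$K_{aAB}=\tfrac12H_a\gamma_{AB}+e^{2\psi}\mathcal K_{aAB},\qquad M_{Aab}=\tfrac12\partial_Aq_{ab}+\tfrac12\gamma_{AB}(e_aU^B_b-e_bU^B_a),$$
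where
$$H_a=2e_a\psi-\partial_AU^A_a,\qquad \mathcal K_{aAB}=-[\partial_{(A}U_{B)a}]^{\rm tf}.\tag{5}$$
The Einstein equations read $R_{\mu\nu}=8\pi G\sigma q_{\mu\nu}$. In the frame $(\partial_A,e_a)$ we must therefore solve
$$H_a=0,\qquad R_{AB}=0,\qquad R_{Aa}=0,\qquad R_{ab}^{\rm tf}=0 .\tag{6}$$
We define $\sigma$ by $16\pi G\sigma=q^{ab}R_{ab}$. It will turn out to be non-negative and confined to the core.

When $H=0$, the contracted curvature equations of the 2+2 splitting (see [11] for this formalism) give
$$\begin{aligned}
R_{AB}&=-\eta_{AB}\Box\psi-q^{ab}\hat\nabla_aK_{bAB}-2D_A\partial_B\Phi+Q,\\
R_{Aa}&=D^BK_{aAB}+q^{bc}\hat\nabla_cM_{Aab}-2\hat\nabla_a\partial_A\Phi+Q,\\
R_{ab}^{\rm tf}&=-\tfrac12e^{-2\psi}(\Box q_{ab})^{\rm tf}+Q .
\end{aligned}\tag{7}$$
Here $D$ is the connection of $\gamma$. The derivative $\hat\nabla_a$ acts on capital indices as the Lie derivative along $e_a$, and on small indices through the Christoffel symbols of $q$ formed with $e_a$ in place of $\partial_a$. Each $Q$ is a quadratic form in $K$ and $M$, contracted with $\gamma$ and $q$. The sectional curvature of the normal planes contributes only to the trace of $R_{ab}$. If $H\neq0$, every additional term contains $H$ or a derivative of $H$ as a factor.

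We insert $K=e^{2\psi}\mathcal K$ in (7) and keep the linear terms on the left. The equations $H=0$, $R^A_A=0$, $R^{\rm tf}_{ab}=0$, $R^{\rm tf}_{AB}=0$ and $R_{Aa}=0$ become, in this order,
$$2d\psi-\partial_AU^A=S_1,\tag{8a}$$
$$\Box(\Phi+\psi)=S_2,\tag{8b}$$
$$\Box\nu=S_3,\tag{8c}$$
$$\big[\partial_{(A}(\operatorname{div}U_{B)}-2\partial_{B)}\Phi)\big]^{\rm tf}=S_{4AB},\tag{8d}$$
$$\Box U_A+*\,d\operatorname{curl}U_A+\partial_A(2d\Phi-\operatorname{div}\nu)=S_{5A}.\tag{8e}$$

We need only the structure of the sources. Put
$$Y=(X,\ \partial_AX,\ \operatorname{curl}U^A).$$
By a *function of $Y$* we mean a tensorial power series in $Y$ whose coefficients and radius of convergence are universal. Then:

**(S)** *$S_1$, $S_2$, $S_3$ are functions of $Y$ of degree at least two. $S_4$ and $S_5$ are finite sums of terms $F(Y)\,\mathcal D\hat F(Y)$ of total degree at least two. Here $\mathcal D$ is the identity, or $\partial_A$, or the divergence of a transverse 1-form, or $\nabla$ acting on a transverse tensor of rank 0 or 2.*

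Indeed, $S_1=2U^A\partial_A\psi$, and $\mathcal K$ and $M$ are functions of $Y$. The trace of $q^{ab}\hat\nabla_aK_{bAB}$ is of type $Q$. The last line of (7) can be solved for $\Box\nu$ when $\nu$ is small. The difference $\hat\nabla-\nabla$ involves only $U^A\partial_A$, $\partial_AU$ and first derivatives of $q$. Finally, a transverse 1-form is differentiated transversally only in the first line of (7), where we use
$$q^{ab}\hat\nabla_a\alpha_b=e^{-2\Phi}(\nabla^a-U^{Aa}\partial_A)(e^{-\nu}\alpha)_a .$$

## IV. Expansion of the metric

We seek $X$ as a sum of modes proportional to
$$e^{\lambda t+ikz+iJ\phi},\qquad\lambda\ge1,\quad k\in\mathbb R,\quad J\in\mathbb Z,$$
with finitely many modes below any bound on $\lambda$. We call $\lambda$ the *order*. On a mode, $\Box=-P^2$ with $P=(\lambda^2+k^2)^{1/2}\ge1$.

A transverse 1-form has components $\alpha_\pm=\alpha_r\mp i\alpha_\phi/f$, of spin $s=\pm1$. Spins add in tensor products. The covariant derivative of a component $u$ of spin $s$ has components $u'\pm(J-sf')u/f$. In particular, for a scalar $\chi$,
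$$(d\chi)_\pm=\chi'\pm\frac Jf\chi,\qquad(\operatorname{div}\mp i\operatorname{curl})\alpha=\alpha_\pm'+\frac{f'\mp J}{f}\alpha_\pm .\tag{9}$$
A smooth tensor has $u(0)=0$ unless $J=s$.

Let $\tilde\partial^A=(\partial_z,-\partial_t)$, and put $V=\partial^AU_A$ and $W=\tilde\partial^AU_A$. On a mode, $\partial/P$ and $\tilde\partial/P$ form a basis which is bounded and has a bounded inverse. We have $U_A=(\tilde\partial_AW-\partial_AV)/P^2$.

Equations (8) yield two copies of the system
$$P\alpha-d\chi=w_0,\qquad\operatorname{div}\alpha-P\chi=w_1,\qquad\operatorname{curl}\alpha=w_2 .\tag{10}$$
The first copy comes from (8a), (8b) and $\partial^A\partial^B$(8d):
$$(\alpha,\chi)=(V,\,2P\psi),\qquad w_0=-PS_1,\quad w_1=2S_2-\frac{2}{P^2}\partial^A\partial^BS_{4AB},\quad w_2=-\operatorname{curl}S_1.$$
The second comes from $\tilde\partial^A$(8e) and $\tilde\partial^A\partial^B$(8d):
$$(\alpha,\chi)=\Big(-*W,\,\frac{\operatorname{curl}W}{P}\Big),\qquad w_0=\frac1P*\tilde\partial^AS_{5A},\quad w_1=0,\quad w_2=\frac2{P^2}\tilde\partial^A\partial^BS_{4AB}.$$

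For each copy we prescribe $\alpha_{\operatorname{sgn}J}(1)$ if $J\ne0$, and $\chi(1)$ if $J=0$. These data have a geometric meaning. In the null directions $\partial_{L}=\partial_t+\partial_z$ and $\partial_R=\partial_t-\partial_z$, formula (5) gives
$$\mathcal K_{LL}=\frac{\lambda+ik}{\lambda-ik}(V+W),\qquad\mathcal K_{RR}=\frac{\lambda-ik}{\lambda+ik}(V-W).\tag{11}$$
For $J\ne0$ we are thus prescribing the components of spin $\operatorname{sgn}J$ of $\mathcal K_{LL}$ and $\mathcal K_{RR}$ at $r=1$. We denote them by $c^L_{\lambda kJ}$ and $c^R_{\lambda kJ}$, and for $J=0$ we use the same symbols for the two values $\chi(1)$. The data describe a gravitational disturbance entering the tube. We take them conjugate under $(k,J)\to(-k,-J)$, so that the metric is real, and we define their amplitude by
$$\delta=\sum e^{\lambda+|k|}\big(|c^L_{\lambda kJ}|+|c^R_{\lambda kJ}|\big).$$

We now solve (6) by induction. Suppose that it holds at all orders below $\lambda$. The sources at order $\lambda$ are then known and smooth. Equations (8b) and (8c) give $\Phi+\psi$ and $\nu$. The first two equations of (10) reduce to
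$$(\Delta-P^2)\chi=Pw_1-\operatorname{div}w_0,$$
with $\chi'+|J|\chi/f$ given at $r=1$, or with $\chi(1)$ given if $J=0$. This coercive problem has a unique smooth solution, and $X$ is determined at order $\lambda$.

The remaining equations follow from the Bianchi identity. Let $E_{\mu\nu}=R_{\mu\nu}-8\pi G\sigma q_{\mu\nu}$. It vanishes below order $\lambda$, and at order $\lambda$ we have arranged that
$$H=0,\quad E_{ab}=0,\quad E^A_A=0,\quad\partial^A\partial^BE_{AB}=0,\quad\tilde\partial^AE_{Aa}=0.$$
The Einstein tensor is $-8\pi G\sigma\gamma+E-\frac12(\operatorname{tr}E)g$. The divergence of $\sigma\gamma$ has normal part $-\sigma H_a$ and tangential part $e^{-2\Phi}\partial_A(\sigma e^{2\Phi})$. At order $\lambda$ the Bianchi identity therefore reads
$$\partial^AE_{Aa}=0,\qquad\partial^BE_{AB}+\nabla^aE_{Aa}=8\pi G\,\partial_A(\sigma e^{2\Phi}).$$
The first equation and $\tilde\partial^AE_{Aa}=0$ give $E_{Aa}=0$. Contracting the second with $\tilde\partial^A$ gives $\tilde\partial^A\partial^BE_{AB}=0$, hence $E_{AB}=0$. The second equation then shows that $\sigma e^{2\Phi}$ has no term of order $\lambda$.

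Thus all of (6), (8) and (10) hold at every order, and
$$\sigma=\sigma_0\,e^{-2\Phi}.\tag{12}$$

## V. Estimates independent of the thickness

### A. The norms

Consider one mode of a component $u$ of spin $s$. Let $\iota=1$ if $J$ is odd and $\iota=0$ if $J$ is even, and put $\tilde u=Z^{-\iota}u$. We define
$$\|u\|_0=\int_0^1|\tilde u|\,dr,\qquad\|u\|_1=\int_0^1\Big\{|\tilde u'|+\Big(P+\frac{|J-s|}{r}+(1-\iota)|s|\kappa\Big)|\tilde u|\Big\}dr .$$
For a series, we sum over components and modes with the weight $e^{\lambda+|k|}$. For tensors of bounded rank,
$$\sup|\tilde u|\le\|u\|_1,\qquad\|uv\|_i\lesssim\|u\|_1\|v\|_i\quad(i=0,1),\qquad\|\mathcal Du\|_0\lesssim\|u\|_1,\tag{13}$$
where $\mathcal D$ is curl or any operator listed in (S).

The first inequality holds because $P\ge1$. For the second, note that $P$, $|J-s|$, $|s|$ and $\lambda+|k|$ are subadditive in products. Moreover $\widetilde{uv}=\tilde u\tilde v$, unless both modes are odd, in which case $\widetilde{uv}=Z^2\tilde u\tilde v$. In that case the derivative of $Z^2$ and the term in $\kappa$ are controlled by $\int_0^1\kappa Z^2\le\frac12$.

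For the third inequality, the components of $\nabla u$, divided by $Z^\iota$, are bounded by
$$|\tilde u'|+\big(|J-s|/f+(\iota+|s|)\kappa\big)|\tilde u|.$$
Since $\kappa\lesssim1/r$, the integral of this is controlled by $\|u\|_1$, except when $J=s=\pm1$. That case does not occur in rank 0 or 2. For a 1-form, (9) shows that it enters div and curl only through $\alpha_\pm'-\kappa\alpha_\pm=Z\tilde\alpha_\pm'$. This proves (13).

From (S) and (13), if $\|Y\|_1$ is small,
$$\|S\|:=\|S_1\|_1+\|S_2\|_1+\|S_3\|_1+\|S_4\|_0+\|S_5\|_0\lesssim\|Y\|_1^2 .\tag{14}$$

### B. The radial system

Let $N\ge1$ be an integer, and let $a(r)$ and $b(r)$ satisfy
$$\max\Big(0,\frac{N-2}{r}\Big)\le a\le b,\qquad\frac{\beta_0N}{2r}\le b\le\frac{N}{\beta_0r}.\tag{15}$$
Consider a bounded solution of
$$u'=au+Pv+\rho_1,\qquad v'=-bv+Pu+\rho_2,\qquad v(0)=0 .\tag{16}$$
We shall show that
$$\int_0^1\big\{|u'|+|v'|+(P+a)|u|+(P+b)|v|\big\}\,dr\lesssim|u(1)|+\int_0^1(|\rho_1|+|\rho_2|)\,dr.\tag{17}$$

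By (15), the two sides of
$$\frac{\beta_0}{4}\,\frac{Pr}{Pr+N}\le\theta\le\min\Big(1,\frac{2Pr}{\beta_0N}\Big)\tag{18}$$
are a subsolution and a supersolution of the Riccati equation $\theta'=P(1-\theta^2)-(a+b)\theta$. Hence there is a solution $\theta$ obeying (18). With $\xi=v-\theta u$, system (16) becomes triangular:
$$\xi'=-(b+P\theta)\xi+\rho_2-\theta\rho_1,\qquad u'=(a+P\theta)u+P\xi+\rho_1 .\tag{19}$$
We integrate $|\xi|'$ from $r=0$, where $\xi=0$, and $|u|'$ from $r=1$. This gives
$$\int(b+P\theta)|\xi|\le\int(|\rho_1|+|\rho_2|),\qquad\sup|u|+\int(a+P\theta)|u|\lesssim|u(1)|+\int(P|\xi|+|\rho_1|).$$

Treating $Pr\le N$ and $Pr\ge N$ separately, we find $b+P\theta\gtrsim P$. In the same way $a+P\theta\gtrsim P$, except possibly when $N\le2$ and $r\le2/P$. On that interval $\int P|u|\le2\sup|u|$. Since $b\theta\lesssim P$, the relation $v=\xi+\theta u$ then bounds $\int(P+b)|v|$. The derivatives are bounded from (16), and (17) follows.

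### C. Convergence

By (9), system (10) takes the form (16) twice, with $N=|J|+1$:

| $u$ | $v$ | $a$ | $b$ |
|---|---|---|---|
| $\tilde\alpha_{\operatorname{sgn}J}$ | $\tilde\chi$ | $(\lvert J\rvert-f')/f-\iota\kappa$ | $\lvert J\rvert/f+\iota\kappa$ |
| $\tilde\chi$ | $\tilde\alpha_{-\operatorname{sgn}J}$ | $\lvert J\rvert/f-\iota\kappa$ | $(\lvert J\rvert+f')/f+\iota\kappa$ |

For $J=0$ only the second line is used, with both components of $\alpha$. The $\rho_i$ are linear combinations of the components of the $\tilde w_i$. Conditions (15) follow from $\beta_0\le f'\le1$. For $J\neq0$, the first line bounds $\chi(1)$, which is the boundary value needed in the second. The weights in (17) dominate those in the norms, so that
$$\|\alpha\|_1+\|\chi\|_1\lesssim|c^L|+|c^R|+\sum_i\|w_i\|_0\lesssim|c^L|+|c^R|+\|S\|$$
for each mode and each copy.

This bounds $P\|U\|_1$ and $P\|\psi\|_1$. Equations (8b) and (8c) then bound $P\|\Phi\|_1$ and $P\|\nu\|_1$. For a scalar, (9) gives $\|u\|_1\lesssim\|du\|_0+P\|u\|_0$, so (8e) yields
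$$\|\operatorname{curl}U\|_1\lesssim P\|X\|_1+\|S_5\|_0.$$
Altogether, every mode of a solution of (8) satisfies
$$\|Y\|_1\lesssim|c^L|+|c^R|+\|S\|.\tag{20}$$

Let $y_n$ be the norm $\|\cdot\|_1$ of the part of $Y$ of order at most $n$. It is finite, and $y_0=0$. The sources up to order $n$ involve $Y$ only up to order $n-1$. Hence (14) and (20) give $y_n\le C(\delta+y_{n-1}^2)$ as long as $y_{n-1}$ is small. By induction there is $\delta_0>0$, depending only on $\beta_0$, such that
$$\|Y\|_1\lesssim\delta,\qquad\|S\|\lesssim\delta^2\qquad\text{for }\delta\le\delta_0 .\tag{21}$$

### D. Smoothness

We must check that the sum is smooth, on the axis in particular. The bounds may now depend on $f$, but $\delta_0$ must not.

We sum over $J$ and regard the coefficients as tensors on the disc. Let $[u]_p$ be the sum over $(\lambda,k)$ of $e^{\vartheta(\lambda+|k|)}\|u\|_{L^p}$, with $\frac12<\vartheta\le1$. A factor $P$ costs only an arbitrarily small decrease of $\vartheta$. By (21), $[Y]_\infty\lesssim\delta$.

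Let $\zeta$ be a cut-off supported in a small isothermal chart in which $q_0$ is nearly Euclidean. Equations (8a), (8b), (8c) and (8e) express the transverse derivatives of $\psi$, $\Phi$, $\nu$ and $\operatorname{curl}U$, while (8d) expresses $\operatorname{div}U$. For $\nabla U$ we use the Calderón-Zygmund inequality [12],
$$\|\nabla\alpha\|_{L^p}\le C_p(\|\operatorname{div}\alpha\|_{L^p}+\|\operatorname{curl}\alpha\|_{L^p}),$$
valid for compactly supported 1-forms on the plane and $1<p<\infty$. For $p=4$ and $p=8$ we obtain, with a universal constant $C$,
$$[\zeta\nabla Y]_p\le C\big([\zeta\nabla S_2]_p+[\zeta\nabla S_3]_p+[\zeta S_4]_p+[\zeta S_5]_p\big)+\dots\le C'\delta\,[\zeta\nabla Y]_p+\dots$$
The second step uses (S). The dots stand for terms with no transverse derivative of $Y$, which are bounded once $\vartheta<1$. We apply this to the truncated series, for which all terms are finite, and absorb the first term on the right, decreasing $\delta_0$ once if necessary. Thus $\nabla Y$ is locally summable in $L^8$.

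Next we differentiate the equations $m-1$ times and use the same inequality with $p=4$. The terms with $m$ transverse derivatives of $Y$ carry the same small factor. The others are products of lower derivatives. For $m=2$ the worst is $\nabla Y\,\nabla Y$, which is in $L^4$. For $m\ge3$, all factors but one are bounded by the Sobolev inequality.

By induction, with shrinking cut-offs and decreasing $\vartheta$, the series converges locally with all its derivatives for $t\le0$ and $r<1$. The bounds on a compact set depend only on the geometry of $q_0$ near that set. The sum therefore satisfies (6) and (12).

## VI. Equations of motion of the central line

By (6), the central worldsheet $r=0$ satisfies the Nambu-Goto equations $H_a=0$ in the metric $g$ that includes its own field. Its extrinsic curvature in an orthonormal frame is $\mathcal K$, up to a change of frame of the form $1+O(\delta)$.

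Only the modes $J=s=\pm1$ of $\mathcal K$ survive on the axis. They correspond to the first line of the table, with $a=0$ and $b=(2-f')/f$. Integrating the second equation of (19), we find
$$\frac{\alpha_\pm(0)}{Z_*}=\mathcal T_P\,\alpha_\pm(1)+O\Big(\sum_i\|w_i\|_0\Big),\qquad\mathcal T_P=\exp\Big(-P\int_0^1\theta\,dr\Big).$$
The factor $\mathcal T_P$ is the same for both copies of (10), and $e^{-P}\le\mathcal T_P\le1$ by (18). The sources have order at least 2. Using (11) and (21), we arrive at the main result.

*Given $\beta_0>0$, there is $\delta_0>0$ with the following property. For every profile (2) and all data of amplitude $\delta\le\delta_0$, the metric (4) is a smooth solution of the Einstein equations on $t\le0$, $z\in\mathbb R$, $r<1$. Its source is a cloud of strings of density (12), and it tends to the straight string as $t\to-\infty$. The central worldsheet obeys the Nambu-Goto equations, and*
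$$(\mathcal K_{LL})_\pm\Big|_{r=0}=Z_*\,e^{\pm i\phi}\Big[\sum_{\lambda,k}\mathcal T_P\,c^L_{\lambda,k,\pm1}\,e^{\lambda t+ikz}+O(\delta^2e^{2t})\Big],\tag{22}$$
*with the same formula for $R$. The error constant depends only on $\beta_0$.*

The factor $e^{\pm i\phi}$ reflects only the rotation of the polar frame. The nonlinear error is itself multiplied by $Z_*$, which is what makes (22) useful as $\epsilon\to0$.

**Sharpness.** Take as the only nonzero data $c^L=c^R=c>0$ in the modes $(\lambda,k,J)=(1,0,\pm1)$. For $c$ below a constant depending only on $\beta_0$, formula (22) shows that on the axis
$$cZ_*e^t\lesssim|\mathcal K_{LL}|,\ |\mathcal K_{RR}|\lesssim cZ_*e^t .$$
Both chiralities are present, so this solution is not a travelling wave. On the outer leaves $\mathcal K$ is of size $ce^t$, however thin the core.

More generally, finite sums of the functions $e^{\lambda t+ikz}$ are dense among continuous functions on a compact set. With small enough data, the trace-free curvature can therefore be given any prescribed shape there, to any relative accuracy.

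**The two regimes.** Let $h'=1-4G\mu\,m$, where $m$ is a fixed function giving the fraction of the mass inside a given scaled radius. Formula (3) then gives, uniformly in $\epsilon$,
$$Z_*=\exp\Big[-\frac{4G\mu}{1-4G\mu}\ln\frac1\epsilon+O(G\mu)\Big],\tag{23}$$
where the error constant also depends on $m$. If $G\mu\ln(1/\epsilon)\to0$, then $Z_*\to1$ and the string is bent as strongly as a test string. If $G\mu\ln(1/\epsilon)\to\infty$, the worldsheet becomes totally geodesic. For $G\mu=10^{-6}$ and $\epsilon=10^{-50}$, the factor $Z_*$ differs from 1 by about $5\times10^{-4}$.

## VII. Energy-momentum tensor and thin limit

By (12), $\sigma$ is non-negative and vanishes for $r\ge\epsilon$. The dominant energy condition thus holds, and the exterior is exactly vacuum. Since $\sigma\sqrt q=\sigma_0\sqrt{q_0}$, every cross-section carries the same mass $\mu$. Moreover $|d\psi|\lesssim\delta$ by (8a) and (21), so that
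$$\int T_{AB}\sqrt q\,d^2y=-\mu\,\gamma_{AB}\big|_{r=0}+O(\mu\epsilon\delta).$$
The other components vanish. This is the Nambu-Goto energy-momentum tensor.

We now fix $\beta<1$ and the data, and let $\epsilon\to0$ through any profiles satisfying (2). On every interval $[r_0,1]$ with $r_0>0$, we have $f\to\beta r$ with all derivatives, and $Z\to r^{1/\beta-1}$.

Each order contains finitely many modes, taken from a set independent of $\epsilon$. These modes are bounded by (21). By (8), (16) and induction on the order, their derivatives are bounded on $[r_0,1]$ as well. Along a subsequence, every mode therefore converges. The limit solves (8) on the cone $f=\beta r$ with the same data. By Fatou's lemma it satisfies $\|Y\|_1\lesssim\delta$ in the norms of that cone.

There is only one such solution. At the lowest order at which two of them differed, their difference would solve the homogeneous equations with zero data. The proof of (20) applies on the cone, since $v(0)=0$ follows from the finiteness of the norm, and so the difference vanishes.

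The whole family thus converges mode by mode. The bounds of Sec. V D are uniform in $\epsilon$ on compact subsets of $0<r<1$. Hence the metrics converge there with all their derivatives, and the limit is a vacuum metric.

It remains to examine the limit as $r\to0$. Each $\tilde u$ has bounded variation, and there are three cases.

- If $J\ne s$, the weight $|J-s|/r$ forces $u\to0$.
- If $J=s=\pm1$, the factor $Z=r^{1/\beta-1}$ forces $u\to0$.
- If $J=s=\pm2$, the weight $\kappa=(1/\beta-1)/r$ forces $u\to0$.

By dominated convergence, $U$, $\nu$ and $\mathcal K$ tend to zero, while $\psi$ and $\Phi$ tend to functions $\psi_0$ and $\Phi_0$ of $\tau$ alone. We have proved the following statement.

*As $\epsilon\to0$ at fixed $\mu>0$, the solutions converge smoothly, away from the axis, to a vacuum metric. As $r\to0$, this metric is asymptotic to*
$$e^{2\psi_0(\tau)}\eta+e^{2\Phi_0(\tau)}(dr^2+\beta^2r^2d\phi^2).$$
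*The axis is a conical worldsheet of deficit $8\pi G\mu$. It is totally geodesic, in the sense that the extrinsic curvature of the leaves tends to zero on approaching it.*

The limit need not be flat. In the example of Sec. VI, $\Box\psi$ is nonzero at order 1, and by the Gauss equation so is the Riemann tensor.

## VIII. Conclusion

The alternative found in [5] between totally geodesic and Nambu-Goto motion is replaced, for the solutions constructed here, by the single law (22). No tuning of the core is needed for the Nambu-Goto equations to hold. No core of non-negative density keeps a finite curvature when $\epsilon\to0$ at fixed $\mu>0$. The size of the curvature is governed by $G\mu\ln(1/\epsilon)$, and this remains true in the full nonlinear theory.

The solutions are local in the radial direction, have small amplitude, and approach the straight string exponentially in the past. We have not treated general Cauchy data, closed loops, cusps, or a core made of gauge and Higgs fields. For such a core the transverse stresses are dynamical, and the comoving equations would have to be modified.
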